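\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\cG}{\mathcal{G}}

\title{Search trees: An elementary proof of the\\ metric limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Give each edge of a random binary search tree a length equal to the
relative size of the subtree below it, multiplied by $\rho^k$ at depth
$k$. Gr\"ubel proved that the resulting metric trees converge uniformly
to a compact limit if $\rho<\rho_0=1.26107\ldots$, and that convergence
and compactness both fail if $\rho>\rho_0$. We give a short,
self-contained proof that uses no branching process theory, boundary
theory or vector-valued martingales.
\end{abstract}

\section{Introduction}\label{sec:intro}

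An algorithm that stores random data one item at a time produces a
growing sequence of random structures on a single probability space. One
can therefore ask whether the structures themselves have an almost sure
limit, and how strong the topology may be made before convergence is
lost.

For the binary search tree (BST) algorithm, described in
\cite{Knuth,Mahmoud}, Evans, Gr\"ubel and Wakolbinger \cite{EGW} showed
that the relative sizes of all subtrees converge; see also \cite{Gr23}.
Gr\"ubel \cite{Gr14} turned these sizes into edge lengths, inflated by a
factor $\rho$ per level, and found the threshold $\rho_0$ for uniform
convergence and for compactness of the limit. This is his main result,
\cite[Theorem~3]{Gr14}. Its proof has three substantial ingredients:
Biggins' theorem on the growth of branching random walks \cite{Biggins},
the conditional law of the limit given a finite tree, obtained from
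Doob's $h$-transform and P\'olya urns, and martingale convergence in a
Banach space. The first could be replaced by the method that Devroye
\cite{Dev86,Dev98} used for the height of the tree, which combines a
lower bound for gamma probabilities with the survival of an embedded
Galton--Watson process.

We give a proof that needs none of these tools. First, for
$\rho<\rho_0$, a count of the gaps between the input values and Doob's
maximal inequality produce a single summable bound for all the trees at
once. Compactness and convergence follow together. Second, for
$\rho>\rho_0$, we look only at the first split and apply
$P(B_0\cup B_1)=P(B_0)+P(B_1)-P(B_0\cap B_1)$ to the longest edge. The
resulting inequality contains the zero--one law and, by an argument
borrowed from the theory of delay differential equations \cite{Ladas,KC},
the sharp constant as well.

Section~\ref{sec:bst} derives what we need from the algorithm.
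Section~\ref{sec:metric} contains the theorem, its proof and a closer
comparison with earlier work.

\section{Binary search trees}\label{sec:bst}

After fixing notation we attach an interval to every node and read off
three properties of the BST sequence.

\subsection{Notation}

The nodes of the complete binary tree are the finite 0--1 words. They
form the set $\bV$, with the empty word $\varnothing$ as the root. A node
$u$ has depth $|u|$, children $u0$ and $u1$ and, unless it is the root, a
parent $\bar u$. The words $0u$ and $1u$ arise by putting a letter in
front of $u$. For a finite tree $x\subset\bV$ we let $\sigma(x,u)$ count
the nodes of $x$ that have $u$ as a prefix, so that $\sigma(x,u)=0$ for
$u\notin x$. The $L^p$-norm of a random variable is written
$\|\cdot\|_p$.

\subsection{Keys and intervals}

The keys $\eta_1,\eta_2,\ldots$ are independent and uniformly distributed
on $(0,1)$. Discarding a null set, we take them to be distinct and dense.
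Each key in turn starts at the root, moves left or right from an occupied
node according to whether it is smaller or larger than the key stored
there, and is stored at the first free node. Let $X_n$ be the set of
nodes occupied by the first $n$ keys, and put
\[
  X_n(u):=\sigma(X_n,u)/n,\qquad u\in\bV .
\]
Let $\cG_n$ be the $\sigma$-field generated by the relative order of
$\eta_1,\ldots,\eta_n$. These $\sigma$-fields increase with $n$, and
$X_n$ is $\cG_n$-measurable.

Put $I_\varnothing:=(0,1)$. If $I_u=(a,b)$ and $t$ is the first key that
falls into $I_u$, put $I_{u0}:=(a,t)$ and $I_{u1}:=(t,b)$. By induction
on $|u|$, the keys that reach $u$ are exactly those in $I_u$, and the
first of them is stored at $u$. Hence
\begin{equation}\label{eq:count}
  \sigma(X_n,u)=\#\{i\le n:\ \eta_i\in I_u\}.
\end{equation}
We write $X_\infty(u)$ for the length of $I_u$, which is positive. Part
(a) of the lemma shows that this is the limit denoted by $X_\infty(A_u)$
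in \cite{Gr14}.

\begin{lemma}\label{lem:bst}
\textup{(a)} Almost surely, $X_n(u)\to X_\infty(u)$ for all $u\in\bV$.

\textup{(b)} There are independent $\xi$, $X^0_\infty$, $X^1_\infty$,
with $\xi$ uniform on $(0,1)$ and $X^0_\infty$, $X^1_\infty$ distributed
as $X_\infty$, such that
\[
  X_\infty(0u)=\xi\,X^0_\infty(u),\qquad
  X_\infty(1u)=(1-\xi)\,X^1_\infty(u)\qquad\text{for all }u\in\bV .
\]

\textup{(c)} For all $n\in\bN$ and $u\in\bV$ we have
$X_n(u)\le E[X_\infty(u)\,|\,\cG_n]$ almost surely.
\end{lemma}

\begin{proof}
By the Glivenko--Cantelli theorem, almost surely the proportion of keys
in an interval tends to its length, simultaneously for all subintervals
of $(0,1)$. With \eqref{eq:count} this gives (a).

For (b) take $\xi:=\eta_1$. Given $\xi$ and the side of $\xi$ on which
each later key falls, the later keys are independent and uniform on their
respective sides. The two subsequences, rescaled to $(0,1)$, are
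therefore copies of the input sequence, independent of each other and of
$\xi$. Let $X^0_\infty$ and $X^1_\infty$ be their interval lengths.

The first $n$ keys cut $(0,1)$ into $n+1$ gaps. As order statistics are
independent of ranks, the gap lengths are independent of $\cG_n$, and
each has mean $1/(n+1)$. If $u\in X_n$, then the endpoints of $I_u$ are
among $0,1,\eta_1,\ldots,\eta_n$. By \eqref{eq:count}, $I_u$ then
consists of $\sigma(X_n,u)+1$ gaps, and $\cG_n$ determines which ones.
Thus, on $\{u\in X_n\}$,
\[
  E[X_\infty(u)\,|\,\cG_n]=\frac{\sigma(X_n,u)+1}{n+1}
  \ge\frac{\sigma(X_n,u)}{n}.
\]
For $u\notin X_n$ we have $X_n(u)=0$, so (c) follows.
\end{proof}

The intervals, and the value of the conditional expectation, are taken
from \cite{Gr14}. Counting gaps replaces the derivation given there by
way of the $h$-transform and a product of beta moments.

\section{Metric aspects}\label{sec:metric}

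Fix $\rho\ge1$. For $n\in\bN\cup\{\infty\}$ give the edge $(\bar u,u)$
the length $\rho^{|u|}X_n(u)$, and let $d_{X_n,\rho}(u,v)$ be the total
length of the path between $u$ and $v$. This is the \emph{weighted
subtree size metric}, on $X_n$ if $n$ is finite and on $\bV$ if
$n=\infty$. For finite $n$ the definition makes sense on all of $\bV$,
with length $0$ for the edges outside $X_n$. Put
\[
  D_n:=\sup_{u,v\in\bV}
  \bigl|d_{X_n,\rho}(u,v)-d_{X_\infty,\rho}(u,v)\bigr| .
\]
Let $\rho_0=1.26107\ldots$ be the smaller solution of
$2e\log\rho=\rho$, and let $p:=1/\log\rho_0-1=3.311\ldots\,$.

\begin{theorem}[Gr\"ubel]\label{thm:main}
\textup{(a)} If $\rho<\rho_0$, then almost surely
$(\bV,d_{X_\infty,\rho})$ is totally bounded, that is, its completion is
compact.

\textup{(b)} If $\rho>\rho_0$, then almost surely the diameter of
$(\bV,d_{X_\infty,\rho})$ is infinite.

\textup{(c)} If $\rho<\rho_0$, then $D_n\to0$ almost surely and in $L^p$,
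hence also in mean.

\textup{(d)} If $\rho>\rho_0$, then almost surely $D_n=\infty$ for all
$n\in\bN$.
\end{theorem}

In \cite{Gr14} the space in (a) is called compact, and total boundedness
is what is proved. The word has to refer to the completion, since $\bV$
is infinite and all its points are isolated. Part (c) is slightly
stronger than the original, which takes the supremum over $u,v\in X_n$
and asserts almost sure and $L^1$-convergence.

\begin{proof}
We have $e^t\ge et$, with equality at $t=1$. Taking
$t=(q+1)\log\rho_0$ and using $2e\log\rho_0=\rho_0$ we get
\begin{equation}\label{eq:tangent}
  2\rho_0^{\,q}\ge q+1\quad\text{for all }q\ge0,
  \qquad\text{with equality for }q=p .
\end{equation}
The equality will give (a) and (c), and the inequality (b) and (d).

\medskip
\emph{The case $\rho<\rho_0$.} Let
\[
  m_k:=\max_{|u|=k}X_\infty(u),\qquad
  m_k^*:=\sup_{n\in\bN}\,\max_{|u|=k}X_n(u).
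\]
Lemma~\ref{lem:bst}(b), induction on $k$ and \eqref{eq:tangent} show that
\[
  Em_k^p\le E\sum_{|u|=k}X_\infty(u)^p=(2E\xi^p)^k
  =\Bigl(\frac{2}{p+1}\Bigr)^k=\rho_0^{-kp}.
\]
Parts (a) and (c) of the lemma give
$m_k\le m_k^*\le\sup_nE[m_k\,|\,\cG_n]$. By Doob's maximal inequality the
$L^p$-norm of this supremum is at most $\frac{p}{p-1}\|m_k\|_p$. Hence
\begin{equation}\label{eq:S}
  S:=\sum_{k=1}^\infty\rho^km_k^*\qquad\text{satisfies}\qquad
  \|S\|_p\le\frac{p}{p-1}\sum_{k=1}^\infty
  \Bigl(\frac{\rho}{\rho_0}\Bigr)^k<\infty .
\end{equation}
In the limit tree every node is within distance
$\sum_{k>j}\rho^km_k^*$ of one of the finitely many nodes of depth at
most $j$. Since $S<\infty$ almost surely, this proves (a). A path has at
most two edges on each level, so
\begin{equation}\label{eq:D}
  D_n\le2\sum_{k=1}^\infty\rho^k\max_{|u|=k}
  \bigl|X_n(u)-X_\infty(u)\bigr|\le 2S .
\end{equation}
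The $k$th summand is at most $\rho^km_k^*$, and it tends to $0$ by
Lemma~\ref{lem:bst}(a). Dominated convergence, first for the series and
then for the expectation, proves (c).

\medskip
\emph{The case $\rho>\rho_0$.} It is enough to show that
\[
  M:=\sup_{u\in\bV}\rho^{|u|}X_\infty(u)
\]
is infinite almost surely. For then the edge lengths of the limit tree
are unbounded, which gives (b). They remain unbounded on the edges
outside the finite tree $X_n$, where $d_{X_n,\rho}$ vanishes, which gives
(d).

For $x>0$ put
\[
  G(x):=P(xM>1),\qquad
  A(x):=\int_0^1G(sx)\,ds=\frac1x\int_0^xG(t)\,dt .
\]
The function $G$ is nondecreasing, so $A\le G$, and both functions tend
to $\pi:=P(M=\infty)$ as $x\downarrow0$. By Lemma~\ref{lem:bst}(b),
\[
  M=\max\{1,\ \rho\xi M_0,\ \rho(1-\xi)M_1\},
\]
where $M_0,M_1$ are copies of $M$ and $\xi,M_0,M_1$ are independent. So
$\{xM>1\}$ contains the events
\[
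  B_0:=\{\rho x\xi M_0>1\},\qquad B_1:=\{\rho x(1-\xi)M_1>1\},
\]
each of probability $A(\rho x)$. Moreover $B_1$ is contained in
$\{\rho xM_1>1\}$, which is independent of $B_0$. Therefore
$P(B_0\cap B_1)\le A(\rho x)G(\rho x)$, and
\begin{equation}\label{eq:key}
  G(x)\ge P(B_0\cup B_1)\ge\bigl(2-G(\rho x)\bigr)A(\rho x).
\end{equation}
Letting $x\downarrow0$ gives $\pi\ge(2-\pi)\pi$, so $\pi$ is $0$ or $1$.
We assume that $\pi=0$ and derive a contradiction.

Put $r:=\sqrt\rho$ and $c:=1-1/r>0$. Restricting the integral that
defines $A$ to $s\ge1/r$ shows that $A(x)\ge cG(x/r)$, and
\eqref{eq:key} implies $G(x)\ge A(\rho x)$. Hence, for all $x>0$,
\begin{equation}\label{eq:chain}
  A(x)\ge cG(x/r)\ge cA(rx)\ge c^2G(x).
\end{equation}
As $M\ge1$, we have $A(x)>0$ for $x>1$, and then for all $x>0$ because
$A(x)\ge cA(rx)$. Thus $1\le G/A\le c^{-2}$, and we may define
$q\in[0,\infty)$ by
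\[
  q+1:=\liminf_{x\downarrow0}\frac{G(x)}{A(x)} .
\]
The function $xA(x)=\int_0^xG(t)\,dt$ is positive and Lipschitz.
Integrating its logarithmic derivative we obtain, as $x\downarrow0$,
\[
  \log\frac{\rho A(\rho x)}{A(x)}
  =\int_x^{\rho x}\frac{G(t)}{A(t)}\,\frac{dt}{t}
  \ge\bigl(q+1-o(1)\bigr)\log\rho ,
\]
so that $\liminf_{x\downarrow0}A(\rho x)/A(x)\ge\rho^q$. Now divide
\eqref{eq:key} by $A(x)$ and take lower limits. Since $G(\rho x)\to0$,
the result is
\[
  q+1\ge2\rho^q .
\]
This forces $q>0$, and then $q+1>2\rho_0^{\,q}$, contrary to
\eqref{eq:tangent}. Hence $\pi=1$.
\end{proof}

In the first half of the proof, the bound on $Em_k^p$ is the usual first
moment estimate for branching random walks. Summing the maxima over the
levels, as in \eqref{eq:D}, is Gr\"ubel's idea. The common majorant $S$
takes the place of his vector-valued martingale and the generalized
dominated convergence argument that follows it. Note that \eqref{eq:S}
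and \eqref{eq:D} also give the integrability and the convergence in the
norm $\sum_k\rho^k\max_{|u|=k}|f(u)|$ that were obtained in
\cite{Gr14}.

The statement $M=\infty$ in the second half is classical, as a
consequence of \cite{Biggins}. The recursion for $M$ belongs to the
family surveyed in \cite{AB}, recursions for tail probabilities are used
for branching random walks in \cite{BZ}, and Drmota \cite{Drmota}
analyzed the height of search trees through a nonlinear delay
differential equation. Our argument rests on the observation that a
linear inequality suffices. If $\pi=0$, then \eqref{eq:key} says that
$y(t):=\int_0^{e^{-t}}G(s)\,ds$ satisfies
\[
  y'(t)+b\,y(t-a)\le0\qquad\text{for almost all large }t,
\]
with $a=\log\rho$ and any $b<2/\rho$. Such an inequality has no
eventually positive solution if $eab>1$ \cite{Ladas,KC}, and the boundary
case $ea\cdot2/\rho=1$ is the equation for $\rho_0$. We have not invoked
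this criterion, but the halving of the delay in \eqref{eq:chain} and the
passage to a lower limit are adapted from its standard proof. We are not
aware of an earlier use of it for search trees.

Like the original, Theorem~\ref{thm:main} makes no claim at
$\rho=\rho_0$. That the diameter is still finite there follows from the
work of A\"id\'ekon, Hu and Shi \cite{AHS} on discounted tree sums.

\end{document}
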